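# Tropical mirror for toric varieties to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an enumerative formula for the holomorphic germ of any observable on a smooth projective toric variety of any dimension, and extend it to a deformation $W_t$ of the mirror superpotential to all orders. For every product of projective spaces and every toric del Pezzo surface we prove that the oscillatory integrals of $W_t$ give the big $J$-function. It follows that the germs span a good section, that the parameters $t$ are flat coordinates, and that the Jacobi ring of $W_t$ is the big quantum cohomology ring. A theorem of this kind was previously known for $\mathbb P^2$. We also show that the statement fails for a toric Fano variety in each dimension above two, and that the germs need not span a good section.

## 1 Introduction

The mirror of a toric variety is a Laurent polynomial $W$ which can be read off from the fan. The deformation of $W$ that corresponds to big quantum cohomology is much harder to write down. It requires a good section, a primitive form and flat coordinates in the sense of K. Saito [1]. These data exist [2, 3, 4], but they are obtained by solving a Birkhoff factorization problem. Floer theory provides another deformation, defined by virtual counts of discs [5]. Tropical geometry offers a way to write the answer directly.

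Losev and Lysov [6], building on [7], computed the holomorphic germs of the mirror states for points and curves on a toric surface. These are the first order deformations of $W$. They expressed the germs through indicator functions of cones, showed that their classes do not depend on the position of the observable, and proposed their span as a good section. For the point observable on $\mathbb P^2$ they reached the second order and raised the question of continuing to all orders.

The strongest all-order result is due to Gross [8]. He deformed the mirror of $\mathbb P^2$ by tropical discs through general points and proved that the deformation is written in flat coordinates. He expected the same picture in any dimension. His construction was extended to descendants on $\mathbb P^2$ by Overholser [9] and recovered from a Maurer–Cartan equation by Chan and Ma [10]. For toric del Pezzo surfaces, Hong, Lin and Zhao [11] expressed one oscillatory integral, the one over the compact torus, through logarithmic invariants. As far as we know, flatness has not been established for the other del Pezzo surfaces or in any dimension above two.

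In this paper we define a superpotential $W_t$ for every smooth projective toric variety $X$. It is a power series in $t\in H^*(X)$ whose coefficients are finite sums of indicator functions of cones. Its linear term gives the germs of [6] when $X$ is a surface. For every $X$ we show that the compact period of $W_t$ generates tropical descendant invariants, and that the class of the deformation is independent of choices (Theorem 1).

Our main result is Theorem 2. If $X$ is a product of projective spaces or a toric del Pezzo surface, then the oscillatory integrals of $W_t$ give the whole big $J$-function, with no change of variables and no correction to the volume form. Some hypothesis on $X$ is needed, and we give Fano counterexamples. We do not classify all the varieties for which the theorem holds.

Gross evaluated every oscillatory integral by wall crossing. We evaluate only the compact one, by cutting tropical curves into discs as in [8, 11, 13]. We then prove that this single period, viewed as a function of the toric moduli, determines all the others.

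Section 2 recalls the necessary toric and tropical geometry. In section 3 we construct the germs and the superpotential and compute the compact period. Section 4 contains the mirror theorem and its consequences for the good section. In section 5 we work out projective spaces and the counterexamples, and state some open questions.

## 2 Geometry of toric varieties

This section fixes notation and recalls how tropical curves compute Gromov–Witten invariants. All curves have genus zero.

### 2.1 Projective toric variety

Let $X$ be a smooth projective toric variety of dimension $n$, with dense torus $T$ and fan $\Sigma$ in $N_{\mathbb R}$, where $N\cong\mathbb Z^n$. Let $B\subset N$ be the set of primitive generators of the rays, and let $D_b$ be the toric divisors.

We record a curve class by its intersection numbers $d=(d_b)\in\mathbb Z^B$ with the $D_b$. The vectors that occur are the *balanced* ones, which satisfy $\sum d_b\,b=0$. For any $d\in\mathbb Z^B$ put $|d|=\sum d_b$. For a curve class this is the anticanonical degree. If $d\ge0$, put $d!=\prod d_b!$.

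An observable $\gamma\in H^{2c}(X)$ assigns a weight $\gamma(\sigma)=\int_{V(\sigma)}\gamma$ to each cone $\sigma$ of dimension $n-c$, where $V(\sigma)$ is the orbit closure. The weighted cones form a tropical cycle $Z_\gamma$ [16]. On a surface these cycles include the stars and points of [6], up to reflection in the origin.

### 2.2 Trees and cones

Let $C$ be a list of vectors in a lattice. We put $\operatorname{mult}C=|\det C|$ if $C$ is a basis of the ambient real vector space, and $\operatorname{mult}C=0$ otherwise. We write $\chi_C$ for the indicator function of the cone spanned by $C$. A vector is *generic* if it lies on no rational hyperplane.

**Definition**: Let $I$ be a finite set, $d\in\mathbb Z_{\ge0}^B$ and $s\ge1$. A *tree of type* $(I,d,s)$ is a rooted tree whose root has valence $s$ and whose other vertices are trivalent. Its unbounded legs are labelled bijectively by the *markings* $i\in I$ and the *ends* $(b,j)$, $1\le j\le d_b$. A *disc* is a tree with $s=1$.

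The *direction* $m_e\in N$ of a bounded edge $e$ is the sum of the vectors $b$ over the ends that $e$ separates from the root. Given a tree $\Gamma$ and cones $\sigma=(\sigma_i)_{i\in I}$ of $\Sigma$, we form a list $C(\Gamma,\sigma)$ of vectors in $N^I$:

- For each bounded edge $e$, take the vector whose $i$-th component is $m_e$ if $e$ separates $i$ from the root, and zero otherwise.
- For each $i$ and each generator $b$ of $\sigma_i$, take the vector with $-b$ in the $i$-th place and zero elsewhere.

Place the root at the origin and draw each edge along its direction. A point $v_I=(v_i)$ lies in the cone of $C(\Gamma,\sigma)$ exactly when the edge lengths can be chosen so that each marking $i$ lands on $v_i+\sigma_i$.

**Definition**: For $\gamma_i\in H^{2c_i}(X)$ with $c_i\ge1$, and for generic $v_I\in N^I_{\mathbb R}$, put
$$
n_{s,d}(\gamma_I;v_I)=\frac1{d!}\sum_{\Gamma,\sigma}\operatorname{mult}C(\Gamma,\sigma)\;\chi_{C(\Gamma,\sigma)}(v_I)\prod_{i\in I}\gamma_i(\sigma_i).\tag{2.1}
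$$
The sum runs over trees of type $(I,d,s)$ and cones with $\dim\sigma_i=n-c_i$. We extend (2.1) multilinearly to $H^{>0}(X)$.

A tree has $|I|+|d|-s$ bounded edges, so (2.1) vanishes unless
$$
|d|=s+\sum_{i\in I}(c_i-1).\tag{2.2}
$$

### 2.3 Tropical Gromov–Witten invariants

Let $d\ge0$ be balanced and non-zero. Let $\mathcal L$ be the space of logarithmic stable maps to $X$ with interior marked points $p_0,\dots,p_k$ and with $d_b$ labelled points of simple contact with $D_b$. By [15], $\mathcal L$ is irreducible and its virtual class is its fundamental class. The maps from $\mathbb P^1$ that meet the boundary only at the contact points are dense in it. Put
$$
\langle\psi^a\mathrm{pt},\gamma_1,\dots,\gamma_k\rangle^{\rm trop}_d=\frac1{d!}\int_{\mathcal L}\psi_0^a\;ev_0^*\mathrm{pt}\;\prod_{i=1}^k ev_i^*\gamma_i.\tag{2.3}
$$
We set this number to zero if $d$ has a negative entry.

We use the correspondence theorem of Mandel and Ruddat [12, Theorem 1.1], which extends that of Nishinou and Siebert [14].

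**Theorem (correspondence)**: For $I=\{1,\dots,k\}$, $a\ge0$ and generic $v_I$,
$$
\langle\psi^a\mathrm{pt},\gamma_1,\dots,\gamma_k\rangle^{\rm trop}_d=n_{a+2,d}(\gamma_I;v_I).\tag{2.4}
$$

Let us match this with the formulation in [12]. By linearity we may take each $\gamma_i$ to be the class of a general complete intersection, whose tropicalization is $Z_{\gamma_i}$. The curves counted in [12] have leg $0$ at the origin, on a vertex of valence $a+3$, and leg $i$ on $v_i+Z_{\gamma_i}$. In general position their other vertices are trivalent. Deleting leg $0$ gives our trees.

The multiplicity in [12] is the product of the weights $\gamma_i(\sigma_i)$, the weights of the bounded edges, and a lattice index. Consider the linear map that takes vertex positions $h$ and edge lengths $\ell$ to
$$
\Big((h_{\partial^+e}-h_{\partial^-e}-\ell_em_e)_e,\ \ h_{\rm root},\ \ (h_i\bmod\mathbb R\sigma_i)_i\Big).
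$$
Eliminating $\ell$ shows that its absolute determinant is that lattice index times the edge weights. Eliminating $h$ shows that it is $\operatorname{mult}C(\Gamma,\sigma)$, because the cones $\sigma_i$ are smooth.

## 3 Tropical mirror for toric varieties

In this section $X$ is any smooth projective toric variety. We construct the germs and the deformed superpotential, and compute its compact period.

### 3.1 Mirror superpotential and its period

Let $A=\mathbb C[q_b^{\pm1}][N]$, with monomials $y^m$ for $m\in N$. The toric moduli $q_b$ are independent variables. The mirror superpotential is
$$
W=\sum_{b\in B}x_b,\qquad x_b=q_b\,y^b.\tag{3.1}
$$
For $\xi\in N^\vee$ let $\partial_\xi y^m=\langle\xi,m\rangle y^m$. An element of $A[z]$ is *exact* if it is a sum of terms
$$
z\,\partial_\xi g+g\,\partial_\xi W,\qquad g\in A[z].\tag{3.2}
$$
These are the $(\mathbf Q_W+z\mathbf G_-)$-exact functions of [6]. We write $\equiv$ for equality modulo exact terms, and use the same terminology in $A[z^{\pm1}]$.

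Let $[\,\cdot\,]_0$ denote the constant term in $y$. The *period* of $f$ is the formal series in $q$
$$
\operatorname{per}f=[f\,e^{W/z}]_0 .
$$
Up to normalization it is the integral of $fe^{W/z}\Omega$ over the compact torus, where $\Omega$ is the invariant volume form.

**Proposition 1 (one period suffices)**: An element of $A[z]$ or of $A[z^{\pm1}]$ is exact if and only if its period vanishes.

**Proof**: The period of (3.2) is $z[\partial_\xi(ge^{W/z})]_0=0$.

Conversely, let $\operatorname{per}f=0$. After multiplying by an invertible monomial we may assume that $f$ is polynomial in $q$ and $z$. Let $b_1,\dots,b_n$ generate a maximal cone, let $\xi_1,\dots,\xi_n$ be the dual basis, and put $B'=B\setminus\{b_1,\dots,b_n\}$. By (3.2),
$$
q_{b_j}\,g\equiv-\Big(z\partial_{\xi_j}+\sum_{b\in B'}\langle\xi_j,b\rangle x_b\Big)\big(y^{-b_j}g\big).
$$
This lowers the degree in $q_{b_1},\dots,q_{b_n}$. We may therefore assume that
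$$
f=\sum_{\alpha\in\mathbb Z_{\ge0}^{B'}}q^\alpha f_\alpha(y,z).
$$
We show that such an $f$ is zero.

Introduce variables $u_b$ for $b\in B$. For $g\in\mathbb C[u]$ put
$$
\Lambda(g)=\sum_\alpha\Big[f_\alpha\cdot\big((z\partial_u)^\alpha g\big)\big|_{u_b=y^b}\Big]_0 .
$$
Multiplication of $e^{\sum q_bu_b/z}$ by $q^\alpha$ agrees with the action of $(z\partial_u)^\alpha$. Hence
$$
\operatorname{per}f=\sum_{d\ge0}\frac{q^d\,\Lambda(u^d)}{d!\,z^{|d|}},
$$
and so $\Lambda=0$.

Write each $b\in B'$ as $b^+-b^-$, where $b^\pm$ are non-negative integer combinations of $b_1,\dots,b_n$. Let $u^{b^\pm}$ be the corresponding monomials in $u_{b_1},\dots,u_{b_n}$. The polynomial $r_b=u_bu^{b^-}-u^{b^+}$ vanishes under the substitution above. Among the variables indexed by $B'$, it involves only $u_b$.

Suppose $f\ne0$, and choose $\alpha$ with $f_\alpha\neq0$ and $|\alpha|$ maximal. For $\nu\in\mathbb Z^B_{\ge0}$ take
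$$
g=u^\nu\prod_{b\in B'}r_b^{\alpha_b}.
$$
Any other $\alpha'$ occurring in $f$ has $\alpha'_b<\alpha_b$ for some $b$. Then $\partial_u^{\alpha'}g$ is divisible by $r_b$ and contributes nothing. Therefore
$$
0=\Lambda(g)=\alpha!\,z^{|\alpha|}\big[f_\alpha\,y^{\sum\nu_bb+\sum\alpha_bb^-}\big]_0 .
$$
The fan is smooth and complete, so $\sum\nu_bb$ runs over all of $N$. Thus $f_\alpha=0$, a contradiction. ∎

**Remark**: Proposition 1 is an elementary counterpart of the irreducibility of non-resonant hypergeometric systems [17].

### 3.2 Holomorphic germs

**Definition**: The *holomorphic germ* of the observables $\gamma_I$ placed at $v_I$ is the sum over discs
$$
\Phi(\gamma_I;v_I)=\sum_{d\ge0}n_{1,d}(\gamma_I;v_I)\;x^d.\tag{3.3}
$$
By (2.2), for classes of pure degree it is a homogeneous polynomial in the $x_b$ of degree $1+\sum(c_i-1)$. For $I=\emptyset$ the discs are single ends, and the germ is $W$. For points in the plane, (3.3) is the count of discs introduced by Gross [8].

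**Proposition 2 (germ of one observable)**: For $\gamma\in H^{2c}(X)$ with $c\geq 1$,
$$
\Phi_\gamma:=\Phi(\gamma;v)=\sum_{\substack{P\subset B\\ |P|=c}}\ \sum_{\dim\sigma=n-c}\gamma(\sigma)\,\operatorname{mult}(P,-\sigma)\,\chi_{P,-\sigma}(v)\prod_{b\in P}x_b,\tag{3.4}
$$
where $(P,-\sigma)$ lists the elements of $P$ and the negatives of the generators of $\sigma$.

**Proof**: A bounded edge that does not separate the marking from the root contributes the zero vector to $C(\Gamma,\sigma)$. A contributing disc is therefore a path to which ends $b_1,\dots,b_c$ are attached in turn. Its edge directions are $b_j+\dots+b_c$ for $j=1,\dots,c$.

These directions differ from $b_1,\dots,b_c$ by a unimodular transformation. So the $b_j$ must be distinct, and the multiplicity is $\operatorname{mult}(P,-\sigma)$. The directions span the cone
$$
\Big\{\sum r_jb_j:\ 0\le r_1\le\dots\le r_c\Big\}.
$$
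As the order of $P$ varies, these cones tile the cone spanned by $P$. ∎

**Example**: For $n=2$ and $v=-\rho$, formula (3.4) gives the germs of the point and star observables found in [6].

### 3.3 Deformed superpotential

To assemble the germs into a power series, we place the observables at widely separated scales. Fix a generic $v\in N_{\mathbb R}$ and put $v_i=\lambda^iv$. This configuration is generic for all but countably many $\lambda$.

Each $\chi_C$ in (2.1) is determined by the signs of finitely many non-zero rational linear forms $\sum_i\langle\xi_i,v_i\rangle$. For large $\lambda$, such a form has the sign of $\langle\xi_i,v\rangle$, where $i$ is the largest index with $\xi_i\ne0$. Hence, for $I=\{i_1<\dots<i_k\}$, the germ stabilizes as $\lambda\to\infty$. The limit depends only on the ordered sequence of observables, and we denote it by $\Phi_k(\gamma_{i_1},\dots,\gamma_{i_k})$.

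**Definition**: For $t=t_0+t'$ with $t_0\in H^0(X)$ and $t'\in H^{>0}(X)$, the *tropical superpotential* is
$$
W_t=W+t_0+\sum_{k\ge1}\frac1{k!}\,\Phi_k(t',\dots,t')\ \in A[[t]].\tag{3.5}
$$
Accordingly, the germ of the unit class is the constant function $1$.

**Example**: If all the observables are divisors, a disc is a single end carrying the markings. Writing $\Phi_t=\sum_b\varphi_b(t)x_b$ for $t\in H^2(X)$, we get $W_t=\sum_be^{\varphi_b(t)}x_b$. This is the rescaling of the toric moduli behind the divisor relation in [6].

### 3.4 Period of the deformed superpotential

For $\gamma_1,\dots,\gamma_k\in H^{>0}(X)$ in generic position put
$$
F(\gamma_1,\dots,\gamma_k)=\sum_\pi z^{-|\pi|}\prod_{I\in\pi}\Phi(\gamma_I;v_I),\tag{3.6}
$$
where $\pi$ runs over the set partitions of $\{1,\dots,k\}$. For $k=0$ this is $1$. With the positions of section 3.3, the exponential formula gives
$$
e^{(W_t-W)/z}=e^{t_0/z}\sum_{k\ge0}\frac1{k!}F(t',\dots,t').\tag{3.7}
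$$

**Theorem 1**: For every smooth projective toric variety,
$$
\operatorname{per}F(\gamma_1,\dots,\gamma_k)=\delta_{k,0}+\sum_{d\ne0}\sum_{a\ge0}\frac{q^d}{z^{a+2}}\langle\psi^a\mathrm{pt},\gamma_1,\dots,\gamma_k\rangle^{\rm trop}_d.\tag{3.8}
$$
Modulo exact terms, the germs $\Phi_\gamma$ and the series $e^{(W_t-W)/z}$ do not depend on $v$.

**Proof**: The germ of the empty set is $W$. Therefore
$$
F\,e^{W/z}=\sum_{s\ge0}\frac1{s!\,z^s}\sum_{I_1\sqcup\dots\sqcup I_s=\{1,\dots,k\}}\ \prod_{j=1}^s\Phi(\gamma_{I_j};v_{I_j}),
$$
where the $I_j$ may be empty.

Cutting a tree at its root gives an unordered collection of $s$ discs. The list $C(\Gamma,\sigma)$ is the direct sum of the lists of these discs, so the summand of (2.1) is multiplicative. The discs have distinct labels and can be ordered in $s!$ ways. The labels of the ends can be distributed among discs of degrees $d^1,\dots,d^s$ in $d!/\prod_j d^j!$ ways. It follows that
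$$
F\,e^{W/z}=\delta_{k,0}+\sum_{s\ge1}z^{-s}\sum_{d\geq 0}n_{s,d}\;x^d .
$$

The constant term selects the balanced $d$, for which $x^d=q^d$. By (2.2) these are non-zero. For $s=1$ and balanced $d$, the edge at the root is bounded and has direction zero, so $n_{1,d}=0$. For $s\ge2$ we apply (2.4). This proves (3.8).

The right side of (3.8) does not depend on the positions. The last statement follows from Proposition 1 and (3.7). ∎

**Remark**: For points on del Pezzo surfaces, (3.8) is the period theorem of [11]. The last statement of Theorem 1 extends the cone crossing propositions of [6] to all dimensions and all orders.

## 4 Mirror theorem

In this section $X$ is a toric Fano variety. We first compare tropical and ordinary invariants, and then pass from the compact period to all oscillatory integrals.

### 4.1 Tropical and ordinary invariants

Let $\mathcal M=\overline{\mathcal M}_{0,k+1}(X,d)$ with $d\neq0$. Let $U\subset\mathcal M$ be the open set of maps with irreducible domain whose image meets $T$.

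In homogeneous coordinates such a map is given by non-zero polynomials of degrees $d_b$. So $U$ is irreducible if $d\ge0$, and empty otherwise. Along these maps $T_X$ is generically generated by global sections. Hence $U$ is unobstructed and has the expected dimension.

**Proposition 3**: The invariant (2.3) equals $\int_{[\overline U]}\psi_0^a\,ev_0^*\mathrm{pt}\,\prod_i ev_i^*\gamma_i$.

**Proof**: We may assume $d\ge0$. Let $\phi:\mathcal L\to\mathcal M$ forget the logarithmic structure and the contact points. A general map in $U$ meets the boundary in $|d|$ distinct points, which can be labelled in $d!$ ways. Thus $\phi_*[\mathcal L]=d!\,[\overline U]$.

Forgetting a marked point changes the cotangent line at $p_0$ only on a locus where that point and $p_0$ have the same image. Contact points map to the boundary. So the two cotangent lines agree over $ev_0^{-1}(P_0)$ for $P_0\in T$, and the projection formula applies. ∎

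**Proposition 4**: Let $X$ be a product of projective spaces or a toric del Pezzo surface. Then for all $d\ne0$, $a\ge0$ and $\gamma_i\in H^{>0}(X)$,
$$
\langle\psi^a\mathrm{pt},\gamma_1,\dots,\gamma_k\rangle^{\rm trop}_d=\langle\psi^a\mathrm{pt},\gamma_1,\dots,\gamma_k\rangle_d,\tag{4.1}
$$
where the right side is the ordinary descendant invariant.

For $\mathbb P^2$ this is due to Markwig and Rau [18]. Related comparisons appear in [12].

**Proof**: For a product of projective spaces, $\mathcal M$ is smooth of the expected dimension, and maps with irreducible domain are dense in it [19]. A connected group acts transitively on $X$, so $U$ is dense too. Hence $[\mathcal M]^{\rm vir}=[\overline U]$.

Now let $X$ be a del Pezzo surface. The class $\delta=[\mathcal M]^{\rm vir}-[\overline U]$ is supported on $\mathcal M\setminus U$, and we must show that it contributes nothing. Both of its terms are compatible with flat pullback along the map that forgets a marked point. Both therefore satisfy the divisor equation, which has no descendant correction since $\mathrm{pt}\cup D_b=0$. So we may assume that every $\gamma_i$ is the point class and that $a=|d|-k-2$.

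Choose general points $P_0,\dots,P_k\in T$. Intersecting $\delta$ with the point conditions gives a combination of irreducible substacks $V$ of dimension $a$. They parametrize maps with reducible domain that send $p_i$ to $P_i$. We show that $\int_V\psi_0^a=0$.

Maps $\mathbb P^1\to X$ of class $d'\ne0$ that send $j\ge1$ marked points to $j$ of the $P_i$ form a family of dimension at most $|d'|-1-j$. This gives the following bound.

$(*)$ An irreducible rational curve through $j$ of the points has anticanonical degree at least $j+1$, and only finitely many curves attain this value.

The bound also holds for $j=0$, because $-K_X$ is ample and a curve of degree one lies in the boundary.

Take a general map in $V$. Let $C_0$ be the component carrying $p_0$, with class $d^0$ and with $k_0$ further marked points. Let $r\ge1$ branches be attached to $C_0$, with classes $d^l$ and with $k_l$ marked points. No branch is contracted, since by stability it would carry two marked points with the same image. Put $\epsilon_l=|d^l|-k_l$, so that
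$$
a=|d^0|-k_0-2+\sum_{l=1}^r\epsilon_l .
$$
Summing $(*)$ over the non-constant components of a branch gives $\epsilon_l\ge1$. If $\epsilon_l=1$, the image of the branch is one of finitely many irreducible curves. By $(*)$ again, none of these contains $P_0$.

We now count the moduli of $C_0$ together with its special points and its map to $X$.

- Suppose $d^0\ne0$. The map and its marked points have at most $|d^0|-k_0-2$ moduli. Each node adds at most one. It adds none if $\epsilon_l=1$, because it then lies in the finite preimage of the curves just described. The total is at most $a-r$.
- Suppose $d^0=0$. Then $k_0=0$ and $r\ge2$. Every branch passes through $P_0$, so $\epsilon_l\ge2$ and $a\ge2r-2$. There are at most $r-2$ moduli.

In both cases there are fewer than $a$ moduli. On a finite cover of $V$, the class $\psi_0$ is pulled back from the moduli space of $C_0$. Hence $\int_V\psi_0^a=0$. ∎

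### 4.2 Oscillatory integrals and the $J$-function

Let $\phi_\alpha$ and $\phi^\alpha$ be dual homogeneous bases of $H^*(X)$, and put $q^{D/z}=\exp(\sum_b D_b\log q_b/z)$. The big $J$-function is
$$
J(t)=q^{D/z}\Big(1+\frac tz+\sum_{d,k,\alpha}\frac{q^d}{k!}\Big\langle\frac{\phi_\alpha}{z(z-\psi)},t,\dots,t\Big\rangle_d\phi^\alpha\Big),\tag{4.2}
$$
where $t$ is inserted $k$ times and unstable terms are omitted. Let $\star$ be the big quantum product, and define $S(t)\gamma=z\partial_\gamma J$. We use the standard identities [20]
$$
S\,1=J,\qquad z\partial_\gamma S=S\circ(\gamma\star),\qquad zq_b\partial_{q_b}S=S\circ(D_b\star).\tag{4.3}
$$

Define a map $\mathcal I$ on $A[z^{\pm1}]$, linear over $\mathbb C[q^{\pm1},z^{\pm1}]$, by
$$
\mathcal I(y^m)=q^{D/z}\sum_{\substack{d\in\mathbb Z^B\\ \sum d_bb=-m}}q^d\prod_{b\in B}G_b(d_b),\qquad G_b(l)=\frac{\prod_{j\le0}(D_b+jz)}{\prod_{j\le l}(D_b+jz)}.\tag{4.4}
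$$
The integrals of $fe^{W/z}\Omega$ over Lefschetz thimbles are linear combinations of the components of $\mathcal I(f)$, with coefficients independent of $f$ and $q$ [21]. Thus $\mathcal I(f)$ records all oscillatory integrals of $f$. Givental's mirror theorem for toric Fano varieties [20] states that
$$
\mathcal I(1)=J(0).\tag{4.5}
$$

We need three properties of $\mathcal I$.

1. The $H^0$-component of $\mathcal I(f)$ is $\operatorname{per}f$. Indeed, the $H^0$-component of $G_b(l)$ is $1/(l!\,z^l)$ for $l\ge0$, and zero for $l<0$.
2. We have $zq_b\partial_{q_b}\mathcal I(f)=\mathcal I(x_bf+zq_b\partial_{q_b}f)$. This follows from $(D_b+lz)G_b(l)=G_b(l-1)$.
3. The map $\mathcal I$ vanishes on exact terms. This follows from property 2, since $\sum_b\langle\xi,b\rangle(D_b+d_bz)=-z\langle\xi,m\rangle$ for every $d$ in (4.4).

Together with Proposition 1, these give
$$
\operatorname{per}f=0\iff f\equiv0\iff\mathcal I(f)=0.\tag{4.6}
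$$

**Theorem 2 (tropical mirror theorem)**: Let $X$ be a product of projective spaces or a toric del Pezzo surface. Then
$$
\mathcal I\big(e^{(W_t-W)/z}\big)=J(t).\tag{4.7}
$$
For an arbitrary toric Fano variety, (4.7) holds if and only if all the equalities (4.1) hold.

**Proof**: We first show that $S(0)\gamma\in\mathcal I(A[z])$ for every $\gamma$, by induction on the degree. For $\gamma=1$ this is (4.5). By property 2, the module $\mathcal I(A[z])$ is closed under $zq_b\partial_{q_b}$. So by (4.3), if it contains $S(0)\gamma$ then it contains $S(0)(D_b\star\gamma)$. Since $X$ is Fano, at $t=0$ the product $D_b\star\gamma$ is $D_b\cup\gamma$ plus a finite sum of classes of lower degree multiplied by monomials in $q$. The divisors generate $H^*(X)$, which completes the induction.

Next, (4.3) shows that $\partial_{\gamma_1}\cdots\partial_{\gamma_k}J(0)=S(0)w$, where $w$ is a polynomial in $z^{-1}$ and in the Taylor coefficients of $\star$ at $t=0$. These coefficients are Laurent polynomials in $q$, again because $X$ is Fano. Hence
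$$
\partial_{\gamma_1}\cdots\partial_{\gamma_k}J(0)=\mathcal I(g)\quad\text{for some }g\in A[z^{\pm1}].
$$

Take $\gamma_i\in H^{>0}(X)$. By (4.2) and property 1,
$$
\operatorname{per}g=\delta_{k,0}+\sum_{d\ne0}\sum_{a\ge0}\frac{q^d}{z^{a+2}}\langle\psi^a\mathrm{pt},\gamma_1,\dots,\gamma_k\rangle_d .
$$
The terms with $d=0$ vanish because $\mathrm{pt}\cup\gamma_i=0$. If (4.1) holds, Theorem 1 gives $\operatorname{per}(F-g)=0$. By (4.6) we conclude that
$$
\mathcal I\big(F(\gamma_1,\dots,\gamma_k)\big)=\partial_{\gamma_1}\cdots\partial_{\gamma_k}J(0).\tag{4.8}
$$
Now (4.7) follows from (3.7) and the string equation $J(t_0+t')=e^{t_0/z}J(t')$.

Conversely, the $H^0$-component of (4.7) gives (4.1), since both sides of (4.1) are symmetric and multilinear in the $\gamma_i$. Proposition 4 completes the proof. ∎

Equation (4.8) also computes the invariants in which the descendant does not sit at a point. Write $F(\gamma_1,\dots,\gamma_k)=\sum_\mu f_\mu(z)\,x^\mu$. For the varieties of Proposition 4 and $d\ne0$, we obtain the finite formula
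$$
\sum_\alpha\Big\langle\frac{\phi_\alpha}{z(z-\psi)},\gamma_1,\dots,\gamma_k\Big\rangle_d\phi^\alpha=\sum_\mu f_\mu(z)\prod_{b\in B}G_b(d_b-\mu_b).\tag{4.9}
$$

### 4.3 Tropical good section and contact terms

Let $\mathcal H$ be the quotient of $A[z]$ by exact terms. It carries Saito's higher residue pairing $K$, which we normalize so that it reduces to the residue pairing at $z=0$. For a toric Fano variety, the mirror isomorphism $S(0)^{-1}\mathcal I$ identifies $K$ with the Poincaré pairing ([4, Theorem 1.1]; see also [21]). By the unitarity of $S$, this means
$$
K(f,g)=\int_X\mathcal I(f)\big|_{z\to-z}\cup\mathcal I(g).\tag{4.10}
$$
A *good section* is the span of a homogeneous basis of $\mathcal H$ on which $K$ does not depend on $z$. Here $x_b$ and $z$ have degree one.

Write $t=\sum t^\alpha\phi_\alpha$, $\partial_\alpha=\partial/\partial t^\alpha$ and $\phi_\alpha\star\phi_\beta=\sum_\epsilon c_{\alpha\beta}^\epsilon(t)\,\phi_\epsilon$. We call an element of $A[z][[t]]$ *$W_t$-exact* if it is a sum of terms (3.2) with $W$ replaced by $W_t$ and with $g\in A[z][[t]]$.

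**Corollary**: Let $X$ be a product of projective spaces or a toric del Pezzo surface.

(a) The germs span a good section, and $K(\Phi_\gamma,\Phi_{\gamma'})=\int_X\gamma\cup\gamma'$.

(b) Modulo $W_t$-exact terms,
$$
\partial_\alpha W_t\;\partial_\beta W_t+z\,\partial_\alpha\partial_\beta W_t\equiv\sum_\epsilon c_{\alpha\beta}^\epsilon(t)\,\partial_\epsilon W_t.\tag{4.11}
$$

(c) The map $\phi_\alpha\mapsto\partial_\alpha W_t$ is an isomorphism from the big quantum cohomology ring over $\mathbb C[q^{\pm1}][[t]]$ onto the Jacobi ring $A[[t]]/(\partial_\xi W_t)$.

Equation (4.11) is the differential equation of a primitive form in flat coordinates, satisfied here by $\Omega$ and $t^\alpha$. It identifies the contact terms with the second derivatives of $W_t$.

**Proof**: (a) The linear term of (4.7) is $\mathcal I(\Phi_\gamma)=S(0)\gamma$. The module $S(0)\big(H^*(X)\otimes\mathbb C[q^{\pm1},z]\big)$ contains $\mathcal I(1)$ and is closed under $zq_b\partial_{q_b}$. By property 2 it contains every $\mathcal I(y^m)$. By (4.6), the germs of the $\phi_\alpha$ therefore form a basis of $\mathcal H$ over $\mathbb C[q^{\pm1},z]$. They are homogeneous. The mirror isomorphism sends $\Phi_\gamma$ to $\gamma$, which gives the formula for $K$.

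(b) By (4.3) we have $z\,\partial_\alpha\partial_\beta J=\sum_\epsilon c_{\alpha\beta}^\epsilon\,\partial_\epsilon J$. The $H^0$-component of $J$ is $[e^{W_t/z}]_0$. So the difference $f$ of the two sides of (4.11) satisfies $[fe^{W_t/z}]_0=0$.

The term of $f$ of lowest order in $t$ then has zero period, and is exact by Proposition 1. Subtract the $W_t$-exact element built from the same functions $g$. This raises the order of $f$ and preserves the condition $[fe^{W_t/z}]_0=0$. Iterating shows that $f$ is $W_t$-exact.

(c) By (a) and induction on the order in $t$, the $\partial_\alpha W_t$ span $A[z][[t]]$ modulo $W_t$-exact terms, over $\mathbb C[q^{\pm1},z][[t]]$. The lowest order term of a relation among them would be a combination of germs with zero period, which is excluded by (a) and Proposition 1. So they form a basis. Setting $z=0$ gives a basis of the Jacobi ring, and (4.11) gives its multiplication. ∎

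## 5 Mirror for selected toric varieties

### 5.1 $\mathbb P^n$

The rays $b_0,\dots,b_n$ sum to zero, and any $n$ of them form a basis of $N$. Let $H$ be the hyperplane class. All the weights of $H^c$ are equal to one. Choose $v=\sum r_ib_i$ with $r_1>\dots>r_n>r_0$.

A non-zero term of (3.4) uses all the rays but one, say $b_l$. Since $v=\sum(r_i-r_l)b_i$, the indicator function requires $r_i>r_l$ on $P$ and $r_i<r_l$ on $\sigma$. Exactly one term survives:
$$
\Phi_{H^c}=\theta_c:=x_1x_2\cdots x_c .
$$

We can also find the classes of the contact terms at $t=0$. By (3.2),
$$
(x_i+z\mu_i)\,x^\mu\equiv(x_j+z\mu_j)\,x^\mu\qquad\text{for all }i,j.
$$
Put $x_{n+1}=x_0$, so that $\theta_{n+1}=q_0\cdots q_n$. For $1\le c'\le c\le n$ we obtain
$$
\theta_c\theta_{c'}+z\,\theta_c\theta_{c'-1}\equiv\theta_{c+1}\theta_{c'-1}.
$$
After $h=\min(c',\,n+1-c)$ such steps, the right side becomes the germ of $H^c\star H^{c'}$. By (4.8) with $k=2$, that germ is also equivalent to $\theta_c\theta_{c'}+z\Phi_2(H^c,H^{c'})$. Proposition 1 allows us to cancel $z$, so
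$$
\Phi_2(H^c,H^{c'})\equiv\sum_{j=0}^{h-1}\theta_{c+j}\,\theta_{c'-1-j}.\tag{5.1}
$$
For two points in $\mathbb P^2$ this is $x_1^2x_2$, the contact term of [6] up to the labelling of the rays. For two lines in $\mathbb P^3$ it is $x_1^2x_2+x_1x_2x_3$.

**Example**: For two points in $\mathbb P^2$ we have $F\equiv z^{-2}x_1^2x_2^2+z^{-1}x_1^2x_2$. In the class of a line, the right side of (4.9) is
$$
\frac{H^2}{z^2(H+z)}+\frac{H}{z(H+z)}=\frac H{z^2}.
$$
This agrees with $\langle H,\mathrm{pt},\mathrm{pt}\rangle=1$ and with the dilaton equation $\langle\psi,\mathrm{pt},\mathrm{pt}\rangle=0$.

### 5.2 Projective bundles over $\mathbb P^r$

For $r\ge2$ let $X_r=\mathbb P(\mathcal O\oplus\mathcal O(r))$ over $\mathbb P^r$. Its rays are $b_0,\dots,b_r,w,-w$, where $b_1,\dots,b_r,w$ is a basis of $N$ and $b_0+\dots+b_r=rw$. Put $H=D_{b_i}$ and $E=D_w$.

The cone of curves is generated by a line $\ell=(1,\dots,1,-r,0)$ in $E$ and a fibre $(0,\dots,0,1,1)$. Their anticanonical degrees are $1$ and $2$. So $X_r$ is a Fano variety of dimension $r+1$.

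**Proposition 5**: Equation (4.7) fails for $X_r$ at first order in $t$. If $r\ge4$ is even, the germs do not span a good section.

**Proof**: The cycle $Z_{H^r}$ is the line $\mathbb Rw$ with weight one. The cones in (3.4) are then the maximal cones of $\Sigma$, and exactly one of them contains $v$. After relabelling the $b_i$, the germ is $\Phi=\Phi_{H^r}=x_1\cdots x_r$. By (4.4),
$$
q^{-D/z}\,\mathcal I(\Phi)=H^r+q^\ell\,\frac{E(E-z)\cdots(E-(r-1)z)}{H+z}+\dots,
$$
where the omitted terms belong to effective classes of degree at least two. The coefficient of $q^\ell$ has leading term
$$
(-1)^{r-1}(r-1)!\;z^{r-2}E .
$$
Equation (4.7) would require $q^{-D/z}\mathcal I(\Phi)=H^r+O(z^{-1})$, so it fails.

We have $H^{r+1}=0$ and $\int_XH^rE=1$. By (4.10), the coefficient of $q^\ell$ in $K(\Phi,\Phi)$ is
$$
(-1)^{r-1}(r-1)!\,\big(z^{r-2}+(-z)^{r-2}\big).
$$
For even $r\ge4$ this depends on $z$. For the fivefold $X_4$ it equals $-12z^2$. ∎

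**Remark**: The Fano condition cannot simply be dropped for surfaces either. The Hirzebruch surface $\mathbb F_2$ deforms to $\mathbb P^1\times\mathbb P^1$, so the sum $d$ of a fibre and the negative section has $\langle\mathrm{pt}\rangle_d=1$. This class meets the negative section negatively, so its tropical invariant is zero. For $\mathbb F_3$ the Newton polygon of $W$ has normalized area $5$. The Jacobi ring then has generic rank $5$, and the four germs cannot span it.

### 5.3 Conclusion and open questions

Formula (3.5) defines the deformation of the mirror by arbitrary observables to all orders, in any dimension. For products of projective spaces and toric del Pezzo surfaces it is the mirror of big quantum cohomology in flat coordinates. Along the point class it gives the all-order deformation asked for in [6], without iterated blow ups.

For a general toric Fano variety, Theorem 2 and Proposition 3 show that the only obstruction is the contribution of $[\mathcal M]^{\rm vir}-[\overline U]$ to (4.1). We do not know whether, in dimension at least three, this contribution can vanish identically for a variety that is not a product of projective spaces. It would also be interesting to find an enumerative correction to $W_t$ that accounts for curves in the toric boundary, such as the line $\ell$ in $X_r$.
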